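\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\toff}{off}
\DeclareMathOperator{\trec}{rec}
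\DeclareMathOperator{\trej}{rej}
\DeclareMathOperator{\twd}{wd}

\title{Coloring the intersection of two matroids, up to the last color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni and Berger conjectured that if each of two matroids $\M,\N$ is $k$-colorable, then their intersection is $(k+1)$-colorable. We prove that this is true if the last color class is allowed to lie in the union of the matroids instead of their intersection. That is, after deleting one independent set of~$\M$ and one independent set of~$\N$, the ground set can be partitioned into $k$ common independent sets. This holds for all matroids and all~$k$. The proof applies Kakutani's fixed point theorem to an auction between the two matroids, run in continuous time and stopped before it ends.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Matroids and colorings}

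We identify a matroid with the family of its independent sets. Unless stated otherwise, matroids are loopless and have the finite non-empty ground set~$V$. The restriction of $\M$ to $S$ is denoted by $\M[S]$, and the contraction of $S$ by $\M/S$. The \emph{intersection} $\M\cap\N$ of two matroids consists of their common independent sets, and their \emph{union} is
\[
\M\vee\N=\{A\cup B\mid A\in\M,\ B\in\N\}.
\]
For a family $\C$ of subsets of $V$, the \emph{chromatic number} $\chi(\C)$ is the least number of members of $\C$ needed to cover~$V$. We call $\C$ \emph{$k$-colorable} if $\chi(\C)\le k$.

\begin{theorem}[Edmonds \cite{ed65}]\label{thm:edmonds}
A set $W$ is a union of $m$ members of a matroid~$\M$ if and only if $|S|\le m\cdot\rk_\M(S)$ for every $S\subseteq W$.
\end{theorem}

We say that $W\subseteq V$ is \emph{$m$-regular} in $\M$ if it is a disjoint union of $m$ bases of~$\M$. This means that $W$ satisfies the inequalities of Theorem~\ref{thm:edmonds} and $|W|=m\cdot\rk(\M)$.

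\subsection{Weights and polytopes}

For a real function $x$ we write $x[S]=\sum_{v\in S}x(v)$. The \emph{upper level sets} of $x$ are the sets $\{v\mid x(v)\ge\theta\}$. Let $\BP(\M)$ be the convex hull of the characteristic vectors of the bases of~$\M$. We use two standard properties of the greedy algorithm.

\begin{observation}\label{ob:greedy}
\hfill
\begin{enumerate}[(i)]
\item Every $y\in\BP(\M)$ satisfies $y[S]\le\rk(S)$ for all $S$. If $y$ maximizes $x\cdot y$ over $\BP(\M)$, then equality holds for the upper level sets of~$x$.
\item Take a linearly ordered family of elements of a matroid, with loops and repetitions allowed. The members that are not spanned by better members form a base of the family, called its \emph{greedy base}. Every member is spanned by those members of the greedy base that are at least as good.
\end{enumerate}
\end{observation}

Let $W$ be a spanning set of $\M$ and let $x:W\to\R$. As in \cite{ab,abgk}, the \emph{span} of~$x$ is the function on $V$ given by
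\[
x^{\M}(v)=\max_{S\subseteq W:\ v\in\spn_\M(S)}\ \min_{w\in S}x(w).
\]
The number $x^\M(v)$ is one of the values of $x$, and it depends continuously on~$x$. The upper level sets of $x^\M$ are the spans of the upper level sets of~$x$.

\subsection{Coloring two matroids at once}

By Edmonds' description of the matroid intersection polytope \cite{ed70}, the intersection of two $k$-colorable matroids has fractional chromatic number at most $k$ (see \cite[Section 8]{abgk}). For partition matroids it is also $k$-colorable, by K\H{o}nig's edge coloring theorem. Davies and McDiarmid~\cite{dm} extended this to strongly base orderable matroids. A well-known example, discussed in \cite{ab,abjkz}, shows that it fails in general.

\begin{example}\label{ex:k4}
Let $k\ge2$. Choose a vertex of $K_4$, called the center, and replace each of its three edges by $k-1$ parallel edges. Let $\M$ be the graphic matroid, and let $\N$ be the partition matroid whose three parts come from the perfect matchings of~$K_4$. The $3k$ edges form a $k$-regular set in both. The common bases are the three-edge stars. Each star contains either none or two of the three edges that miss the center, so the stars cannot partition the edge set.
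\end{example}

\begin{conjecture}[Aharoni--Berger \cite{ab}]\label{conj:ab}
If $\M$ and $\N$ are $k$-colorable, then $\M\cap\N$ is $(k+1)$-colorable.
\end{conjecture}

The conjecture holds for $k=2$ \cite{abz}. Aharoni and Berger \cite{ab} proved the bound $2k$, and Berger and Guo \cite{bg} refined it to $\chi(\M)+\chi(\N)$. The bound $2k-1$ was obtained in \cite{bcks}, and $\chi(\M)+\chi(\N)-1$ in \cite{abjkz} (for representable matroids also in~\cite{ags}). Arndt, Moseley, Pruhs, Swamy and Zlatin \cite{ampsz} showed that $(1+\varepsilon)k$ colors suffice when $k\ge C\varepsilon^{-5}\log|V|$. This extends the asymptotic covering theorem of Montgomery and Sauermann \cite{ms} for Rota's basis conjecture~\cite{hr}.

\section{Preview}

Our main result is that $k$ colors suffice, apart from one independent set of exceptions for each matroid.

\begin{theorem}\label{thm:main}
Let $\M$ and $\N$ be $k$-colorable matroids on $V$. Then there are a partition $V=J_1\cup\dots\cup J_k$ and sets $U\in\M$ and $U'\in\N$, each of size less than $|V|/k$, such that
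\[
J_i\setminus U\in\M\quad\text{ and }\quad J_i\setminus U'\in\N\qquad\text{for every }1\le i\le k.
\]
\end{theorem}

So $\M$ and $\N$ have $(k+1)$-colorings that agree wherever neither of them uses the last color. The sets $J_i\setminus(U\cup U')$ and $U\cup U'$ give the following.

\begin{corollary}\label{cor:union}
If $\M$ and $\N$ are $k$-colorable, then $V$ is the union of $k$ members of $\M\cap\N$ and one member of $\M\vee\N$.
\end{corollary}

Conjecture~\ref{conj:ab} is the same statement with $\M\cap\N$ in place of $\M\vee\N$. We do not prove the conjecture. Since $U$ may be far from independent in $\N$, we also do not obtain a new bound on $\chi(\M\cap\N)$ for all pairs of matroids.

Theorem~\ref{thm:main} implies that $k$ common independent sets cover more than a $1-2/k$ fraction of~$V$, however large $V$ is. Direct sums of copies of Example~\ref{ex:k4} show that $2/k$ cannot be replaced by anything below $1/(3k)$. For comparison, taking the $k$ largest classes of a $(2k-1)$-coloring guarantees about half of~$V$. Other consequences, for polytopes and for packings of common bases, are given in Section~\ref{sec:consequences}.

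We remove the sets $J_i$ one at a time, keeping the remaining set exactly regular in both matroids. Whenever a subset attains equality in Theorem~\ref{thm:edmonds}, the matroid is split into a restriction and a contraction, as in the iterative refinement of Linhares, Olver, Swamy and Zenklusen \cite{losz}. The main step, Theorem~\ref{thm:step}, says that a color class can be removed at the cost of one exceptional element in each new summand. Elements of different summands are independent, so the exceptions from all the steps together form an independent set.

Sections~\ref{sec:auction}--\ref{sec:prices} prove this step. A common base can be steered by weights, but it may jump along a long alternating cycle when the weights change slightly. Cutting such cycles by a continuity argument, at a small loss for each constraint, is familiar from necklace splitting \cite{alon}, budgeted matchings \cite{gz} and fair representation \cite{fair}. Here the constraints are not known in advance, and we must also control where the losses occur.

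For this we use the deferred acceptance procedure \cite{gs}, with prices as in \cite{kc} and matroids as in \cite{fleiner}. We run it in continuous time and delay the bids whose fate is too close to call. The number of bids still pending at the end is then at most the number of free parameters in the weights. A fixed point argument gives the opposite inequality, and the resulting equality locates every pending bid.

\section{Removing one color class}\label{sec:step}

\subsection{Marked matroids}

\begin{definition}
A \emph{marked matroid} is a loopless matroid $\M$ on $V$, together with a partition of $V$ into \emph{blocks} $L$ such that $\M=\bigoplus_L\M[L]$, and a \emph{mark} $u_L$ in each block. The set of marks is denoted by $U(\M)$. A marked matroid $\M_1$ \emph{refines} $\M$ if $\M_1\subseteq\M$ and $U(\M_1)\supseteq U(\M)$.
\end{definition}

Note that $U(\M)\in\M$.

\begin{theorem}\label{thm:step}
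Let $\M,\N$ be marked matroids of rank $r$, let $m\ge2$, and let $W$ be $m$-regular in both. Then there are refinements $\M_1$ of $\M$ and $\N_1$ of $\N$, and a set $J\subseteq W$ of size $r$, such that $W\setminus J$ is $(m-1)$-regular in both $\M_1$ and $\N_1$, and
\[
J\setminus\big(U(\M_1)\setminus U(\M)\big)\in\M,\qquad J\setminus\big(U(\N_1)\setminus U(\N)\big)\in\N.
\]
\end{theorem}

Iterating gives the regular case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:regular}
Let $V$ be $k$-regular in two matroids $\M,\N$ of rank $r$, which are direct sums of $\ell$ and $\ell'$ non-empty matroids, respectively. Then the conclusion of Theorem~\ref{thm:main} holds with $|J_i|=r$ for all $i$, $|U|\le r-\ell$ and $|U'|\le r-\ell'$.
\end{theorem}

\begin{proof}
Take the summands as blocks and mark them arbitrarily. Apply Theorem~\ref{thm:step} for $m=k,k-1,\dots,2$, obtaining $J_1,\dots,J_{k-1}$ and final refinements $\M^*,\N^*$. The remaining set $J_k$ is a base of both $\M^*\subseteq\M$ and $\N^*\subseteq\N$. Put $U=U(\M^*)\setminus U(\M)$. Then $J_i\setminus U\in\M$ for all $i$. Since $U(\M^*)\in\M^*\subseteq\M$, we have $U\in\M$ and $|U|\le r-\ell$. Define $U'$ in the same way.
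\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pad the matroids, much as in \cite[Lemma 2.5]{abjkz}. Let $r=\lceil|V|/k\rceil$. Add $kr-|V|$ new elements as coloops of both matroids, and truncate both to rank $r$. The inequalities $|S|\le k\cdot\rk(S)$ are preserved, so the enlarged ground set is $k$-regular in both. Apply Theorem~\ref{thm:regular} and delete the new elements. The exceptional sets have size at most $r-1<|V|/k$.
\end{proof}

\subsection{Splitting along a weight function}

Let $\M$ be a marked matroid, let $W$ be a spanning set, and let $x:W\to\R$. Divide each block $L$ according to the values of~$x^\M$. On the part where $x^\M=\theta$ put the matroid
\[
\M\big[\{v\in L\mid x^\M(v)\ge\theta\}\big]\big/\{v\in L\mid x^\M(v)>\theta\}.
\]
It is loopless, because the contracted set is a flat. Let $\M_x$ be the direct sum of all these matroids, with the parts as its blocks. Then $\M_x\subseteq\M$, and the two matroids have the same rank. Keeping the old marks, and adding one in each unmarked block, makes $\M_x$ a refinement of~$\M$.

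\begin{observation}\label{ob:split}
Let $R$ be $j$-regular in $\M$. Suppose that $|R\cap S|=j\cdot\rk_\M(S)$ whenever $S$ is the intersection of a block with an upper level set of $x$. Then $R$ is $j$-regular in $\M_x$.
\end{observation}

\begin{proof}
Each of the $j$ bases that partition $R$ contains a base of every such $S$. Hence it is a base of~$\M_x$.
\end{proof}

In the setting of Theorem~\ref{thm:step}, suppose that $|S|=m\cdot\rk_\M(S)$ for some block $L$ and some $\emptyset\ne S\subsetneq W\cap L$. Splitting along the characteristic function of $S$ keeps $W$ regular and increases the number of blocks. It suffices to prove the theorem for refinements of the given matroids. So we may assume, for both matroids, that
\begin{equation}\label{eq:strict}
|S|\le m\cdot\rk(S)-1\qquad\text{whenever $L$ is a block and }\emptyset\ne S\subsetneq W\cap L.
\end{equation}

\section{An auction with delays}\label{sec:auction}

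Until the end of Section~\ref{sec:prices} we fix $\M,\N,W,m,r$ as in Theorem~\ref{thm:step}, satisfying \eqref{eq:strict}. Let $n=|W|=mr$, and put
\begin{gather*}
\nu=3n(160n^2+1)^2,\qquad T=4\nu+1,\qquad G=2^{\nu}\nu\cdot4n(T+1),\\
\Lambda=20nG,\qquad H=4n\Lambda.
\end{gather*}
Here $\nu$ will be the number of bids, $T$ the duration of the auction, $G$ the unit of price, and $\Lambda$ a bound on the weights.

\subsection{Layers and slots}

Let $W'=\{e'\mid e\in W\}$ and $W''=\{e''\mid e\in W\}$ be two new copies of $W$, and let $\Omega=W'\cup W''$. Let $\K$ be the direct sum of a copy of $\M[W]$ on $W'$ and a copy of $\N[W]$ on $W''$. The \emph{blocks of $\Omega$} are the sets $(W\cap L)'$ for the blocks $L$ of $\M$, and $(W\cap L)''$ for the blocks $L$ of $\N$. Each has at most $n$ elements.

A \emph{weight function} is a vector $x\in[-\Lambda,\Lambda]^\Omega$. For $e\in W$ we write
\[
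\hat x(e)=x(e')+x(e'').
\]
A \emph{layer} of $x$ is a maximal subset of a block on which $x$ is constant. It is \emph{central} if the constant is $0$, \emph{extreme} if it is $\pm\Lambda$, and \emph{free} otherwise.

For $t\ge0$ let $\Gamma_t$ be the following graph on $\Omega\cup\{*\}$. Two elements $v,w$ of the same block are adjacent if $|x(v)-x(w)|<T+1-t$, and $v$ is adjacent to $*$ if $|x(v)|<T+1-t$. The components of $\Gamma_t$ that do not contain $*$ are the \emph{slots} at time~$t$. For $t\le T$ every slot is a union of non-central layers.

Let $\cP_t$ be the partition matroid on $\Omega$ whose parts are the slots, all other elements being loops. Its rank is the number of slots. Finally, let
\[
\cS_t=\M[W]\oplus\cP_t.
\]
The elements of its ground set $W\cup\Omega$ are called \emph{sites}.

\subsection{Bids}

A \emph{bid} is a quadruple $c=(e_c,s_c,p_c,q_c)$, consisting of an element $e_c\in W$, a site $s_c\in\{e_c,e_c',e_c''\}$, and two prices $p_c,q_c\in\{0,G,2G,\dots,2H\}$. There are $\nu$ bids. A bid is \emph{real} if $s_c\ne e_c''$. Put
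\[
\val(e,e)=\val(e,e')=H+\hat x(e),\qquad\val(e,e'')=H.
\]
Informally, a bid with site $e$ puts $e$ into the color class. A bid with site $e'$ does the same, but declares $e$ an exception for $\M$. A bid with site $e''$ occupies the place of $e$ in $\N$ without putting it into the class.

Give the bids distinct labels $\gamma_c\in\{2^{-1},2^{-2},\dots,2^{-\nu}\}$. The \emph{surplus} of $c$ is
\[
\sigma_c=\val(e_c,s_c)-p_c-q_c-G\gamma_c.
\]
Fix two linear orders $\succ_1,\succ_2$ on the bids, such that $p_d>p_c$ implies $d\succ_1c$, and $q_d>q_c$ implies $d\succ_2c$. The bids, labels and orders do not depend on~$x$.

\subsection{Schedules}

A \emph{schedule} assigns to every bid $c$ an \emph{offer time} $\toff(c)$ and a \emph{rejection time} $\trej(c)$, both in $[0,T+2]$. Together with $x$, these determine its \emph{receipt time} and \emph{withdrawal time},
\begin{equation}\label{eq:delays}
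\begin{split}
\trec(c)&=\max\big(\toff(c)+2,\ T+2-\sigma_c\big),\\
\twd(c)&=\min\big(\trej(c)+2,\ T+2+\sigma_c\big).
\end{split}
\end{equation}
Thus a bid with large surplus is received two time units after it is offered, and withdrawn two time units after it is rejected. A bid with very negative surplus is withdrawn from the start. A bid with surplus near $0$ is held up. A bid may be rejected before it is offered.

\begin{definition}\label{def:consistent}
A schedule is \emph{consistent} with $x$ if the following hold for every bid~$c$.
\begin{enumerate}[(i)]
\item $\toff(c)$ is the first $t\in[0,T+2]$ at which $s_c$ is not spanned in $\cS_t$ by $\{s_d\mid d\succ_1c,\ \twd(d)>t\}$.
\item $\trej(c)$ is the first $t\in[0,T+2]$ at which $e_c$ is spanned in $\N$ by $\{e_d\mid d\succ_2c,\ \trec(d)\le t\}$.
\end{enumerate}
In either case the value is $T+2$ if there is no such $t$.
\end{definition}

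\begin{lemma}\label{lem:continuous}
For any $x$ and any schedule, the first times described in (i) and (ii) are well defined, and they depend continuously on $x$ and the schedule. Once the condition in (i) or (ii) holds, it holds at all later times.
\end{lemma}

\begin{proof}
In (i), whether $s_c$ is spanned is an increasing Boolean function of the statements $t<\twd(d)$ and of the presence of the edges of $\Gamma_t$. Each of these has the form $t<g$, where $g$ is continuous in $x$ and the schedule. Hence $s_c$ is spanned precisely when $t$ is less than a fixed maximum of minima of such functions. In (ii), $e_c$ is spanned precisely when $t$ is at least a fixed minimum of maxima of the functions $\trec(d)$. An empty outer maximum or minimum is read as $-\infty$ or $+\infty$. The required times are these quantities truncated to $[0,T+2]$.
\end{proof}

For a consistent schedule and $0\le t\le T$, let
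\[
A_t=\{c\mid\toff(c)\le t<\twd(c)\},\qquad B_t=\{c\mid\trec(c)\le t<\trej(c)\}.
\]
Then $A_t$ is the $\succ_1$-greedy base of the bids not yet withdrawn, each bid standing for its site in $\cS_t$. Likewise $B_t$ is the $\succ_2$-greedy base of the bids already received, each bid standing for its element in~$\N$.

If $c\in B_t$, then \eqref{eq:delays} gives $\toff(c)\le t$ and $\sigma_c>0$, and hence $\twd(c)>t$. So $B_t\subseteq A_t$. We write $A=A_T$ and $B=B_T$, and call the bids in $A\setminus B$ \emph{pending}.

\subsection{Counting the pending bids}

\begin{lemma}\label{lem:pending}
If $x$ has $\ell$ extreme layers, then in any schedule consistent with $x$ there are at most $\rk(\cP_T)-\ell$ pending bids.
\end{lemma}

\begin{proof}
Call a bid \emph{undecided} if $|\sigma_c|<T+2$. A bid with $\sigma_c\le-T-2$ belongs to no $A_t$. A bid with $\sigma_c\ge T+2$ can belong to $A_t\setminus B_t$ only for
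\[
t\in[\toff(c),\toff(c)+2)\cup[\trej(c),\trej(c)+2).
\]
Since $T>4\nu$, there is a time $t\in[0,T]$ at which all the bids in $A_t\setminus B_t$ are undecided. Fix such a~$t$.

We claim that at most $\rk(\cP_t)-\ell$ bids are undecided. Put $D=n(T+1)$. On a slot at time $t$ the values of $x$ differ by less than $D$, and outside the slots $|x|<D$. As $D<\Lambda$, the extreme layers lie in $\ell$ distinct slots. On each of the other $\rk(\cP_t)-\ell$ slots choose one value of $x$, and let $\xi$ be the vector of these values.

For a real bid $c$, let $f_c(\xi)$ be the sum of the coordinates of $\xi$ whose slots contain $e_c'$ or $e_c''$. For any other bid let $f_c=0$. The prices, $H$ and $\Lambda$ are multiples of $G$. Therefore, if $c$ is undecided, then $f_c(\xi)$ is at distance at most $2D+T+2<4D$ from $G\gamma_c+G\Z$.

Each linear form $f_c$ involves at most one slot in $W'$ and at most one in $W''$, with coefficients~$1$. So the matrix of these forms is totally unimodular. If the claim were false, the forms of the undecided bids would be dependent, and would satisfy a non-trivial relation $\sum\epsilon_cf_c=0$ with $\epsilon_c\in\{0,1,-1\}$. The distance of $\sum\epsilon_c\gamma_c$ from $\Z$ would then be less than $4D\nu/G=2^{-\nu}$. But this sum is a multiple of $2^{-\nu}$, and its smallest non-zero term in absolute value shows that it is not an integer. This proves the claim.

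It remains to pass from time $t$ to time $T$. The set of received bids grows, so $|B_T|\ge|B_t|$. Every slot at time $t$ contains a slot at time $T$. Hence any $S\subseteq\Omega$ misses at least as many slots at time $T$ as at time $t$, that is,
\[
\rk_{\cP_T}(S)-\rk_{\cP_t}(S)\le\rk(\cP_T)-\rk(\cP_t).
\]
The set of bids not yet withdrawn shrinks, so $|A_T|\le|A_t|+\rk(\cP_T)-\rk(\cP_t)$. By the claim, $|A_t|-|B_t|\le\rk(\cP_t)-\ell$, and the lemma follows.
\end{proof}

\subsection{A continuous record of the outcome}

Let $\langle\alpha\rangle$ denote the point of $[0,1]$ nearest to $\alpha$. For any $x$ and any schedule, put
\begin{align*}
a_c&=\big\langle\min\big(T-\toff(c),\ \twd(c)-T\big)\big\rangle,\\
b_c&=\big\langle1+\min\big(T-\trec(c),\ \trej(c)-T\big)\big\rangle.
\end{align*}
Define $z\in[0,1]^\Omega$ by
\[
z(e')=\max a_c,\qquad z(e'')=\max b_c,
\]
where both maxima are over the real bids with $e_c=e$. The vector $z$ depends continuously on $x$ and the schedule.

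\begin{lemma}\label{lem:record}
Let the schedule be consistent with $x$.
\begin{enumerate}[(i)]
\item If $b_c>0$ then $a_c=1$.
\item If $c\notin A$ then $a_c=b_c=0$, and if $c\in B$ then $a_c=b_c=1$.
\item Every non-integral coordinate of $z$ is attained by a real pending bid, and no bid attains two such coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b_c>0$, then $\trec(c)<T+1$ and $\trej(c)>T-1$. By \eqref{eq:delays} we get $\toff(c)<T-1$, $\sigma_c>1$ and $\twd(c)>T+1$. This proves (i). By definition $a_c=0$ for $c\notin A$ and $b_c=1$ for $c\in B$, so (ii) follows from (i). The first half of (iii) follows from (ii), and the second half from~(i).
\end{proof}

\section{A topological tool}\label{sec:fixed}

\subsection{Choosing the weights}

\begin{theorem}[Kakutani \cite{kakutani}]\label{thm:kakutani}
Let $K$ be a non-empty compact convex subset of a Euclidean space. Suppose that $\Phi$ assigns to each point of $K$ a non-empty convex subset of $K$, and that the graph of $\Phi$ is closed. Then $\omega\in\Phi(\omega)$ for some $\omega\in K$.
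\end{theorem}

Let $L$ be a block of $\Omega$ that comes from a block of $\M$ with mark $u$. Define $\varphi_L(x)=x^\M(u)$, where the restriction of $x$ to $W'$ is viewed as a function on $W$. For the blocks that come from $\N$, define $\varphi_L$ in the same way, using $\N$ and $W''$. The function $\varphi_L$ is continuous, and $\varphi_L(x)$ is a value of $x$ on~$L$.

We look for weights under which $1-z$ is close to $(m-1)y$, for a point $y\in\BP(\K)$ of maximum weight. A small perturbation will force $z$ to have non-integral coordinates. Let
\[
\kappa=(4n)^{-4},\qquad\eta=2n^2\kappa=\frac1{128n^2},\qquad
\mu(v)=\begin{cases}m-1&\text{if }v\in W',\\ m-1+2n\kappa&\text{if }v\in W''.\end{cases}
\]

\begin{lemma}\label{lem:fixed}
There exist a weight function $x$, a schedule consistent with it, a point $y\in\BP(\K)$ maximizing $x\cdot y$, and for each block $L$ of $\Omega$ a number $\beta_L$ and a probability vector $\pi_L$ on $L$, with the following properties.
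\begin{enumerate}[(i)]
\item For every block $L$ we have $\varphi_L(x)=0$. So $L$ has a central layer, and $\pi_L$ is supported on it.
\item The vector $F$ defined by
\[
F(v)=1-z(v)+\kappa-\mu(v)y(v)+\beta_L\pi_L(v)\qquad(v\in L)
\]
satisfies $x\cdot F\ge0$, and it vanishes outside the extreme layers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the set of tuples consisting of a weight function $x$, a schedule, a point $y\in\BP(\K)$, numbers $\beta_L\in[-2mn,2mn]$ and probability vectors $\pi_L$. The vector $F$ is a continuous function on $K$. To each tuple let $\Phi$ assign the set of tuples in which
\begin{itemize}
\item the new weight function $\tilde x$ maximizes $\tilde x\cdot F$;
\item the new schedule consists of the first times described in Definition~\ref{def:consistent}, computed from $x$ and the old schedule;
\item $\tilde y$ maximizes $x\cdot\tilde y$;
\item $\tilde\beta_L$ minimizes $\tilde\beta_L\varphi_L(x)$;
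\item $\tilde\pi_L$ is supported on $\{v\in L\mid x(v)=\varphi_L(x)\}$.
\end{itemize}
These sets are non-empty and convex. The graph of $\Phi$ is closed, by Lemma~\ref{lem:continuous} and the continuity of $F$ and $\varphi_L$. Take a fixed point, given by Theorem~\ref{thm:kakutani}. Its schedule is consistent with $x$. Moreover $x(v)=\Lambda$ if $F(v)>0$, and $x(v)=-\Lambda$ if $F(v)<0$. This gives~(ii).

For (i), choose $v\in L$ with $\pi_L(v)\ge1/n$. Then $x(v)=\varphi_L(x)$. If this value is positive, then $\beta_L=-2mn$, so $F(v)\le1+\kappa-2m<0$ and $x(v)=-\Lambda$. If it is negative, then $\beta_L=2mn$, so $F(v)\ge2m-\mu(v)>0$ and $x(v)=\Lambda$. Both cases are contradictory.
\end{proof}

We fix these objects for the rest of the proof.

\subsection{Locating the pending bids}

By Observation~\ref{ob:greedy}(i), applied to each summand of $\K$,
\begin{equation}\label{eq:tight}
y[S]=\rk_\K(S)\qquad\text{for every set }S=S_{L,\theta}:=\{v\in L\mid x(v)\ge\theta\},
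\end{equation}
where $L$ is a block of $\Omega$. In particular $y[Z]$ is an integer for every layer $Z$. Let $f$ be the number of free layers.

\begin{lemma}\label{lem:locate}
\hfill
\begin{enumerate}[(i)]
\item We have $f\le2r$, and no element of a free layer is spanned in $\K$ by the elements of larger weight.
\item The slots at time $T$ are exactly the non-central layers.
\item All pending bids are real, and there is a bijection $Z\mapsto c_Z$ from the free layers to the pending bids such that, for $c=c_Z$,
\begin{align*}
e_c'\in Z,\quad 0<a_c\le\eta,\quad b_c=0\qquad&\text{if }Z\subseteq W',\\
e_c''\in Z,\quad a_c=1,\quad 1-\eta\le b_c=z(e_c'')<1\qquad&\text{if }Z\subseteq W''.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
On a free layer $Z$ both $F$ and $\pi_L$ vanish, so
\begin{equation}\label{eq:free}
\mu(v)y(v)=1-z(v)+\kappa>0\qquad(v\in Z).
\end{equation}
Hence $y[Z]\ge1$, and $f\le y[\Omega]=2r$. If $v\in Z$ and $S$ is the set of heavier elements of its block, then $\rk(S\cup\{v\})\ge y[S]+y(v)>\rk(S)$ by \eqref{eq:tight}. This proves~(i).

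Sum \eqref{eq:free} over $Z$. If $Z\subseteq W'$, then $z[Z]$ exceeds an integer by $\kappa|Z|$. If $Z\subseteq W''$, then $z[Z]$ falls short of an integer by $2n\kappa\,y[Z]-\kappa|Z|$. Both amounts lie in $(0,\eta]$. So every free layer contains a non-integral coordinate of $z$. If there are $\ell$ extreme layers, then Lemmas~\ref{lem:record} and~\ref{lem:pending} give
\[
f\le|\{v\mid0<z(v)<1\}|\le|A\setminus B|\le\rk(\cP_T)-\ell\le f.
\]
The last inequality holds because the slots are disjoint non-empty unions of the $f+\ell$ non-central layers.

Thus equality holds throughout. The last equality gives (ii). The first shows that each free layer contains exactly one non-integral coordinate, and that there are no others. This coordinate lies in $(0,\eta]$ if $Z\subseteq W'$, and in $[1-\eta,1)$ if $Z\subseteq W''$. Let $c_Z$ be a real bid attaining it. The second equality shows that these are all the pending bids. The remaining assertions of (iii) follow from Lemma~\ref{lem:record}(i).
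\end{proof}

We can now define the color class. Let
\[
C=\{c\in B\mid c\text{ is real}\}\cup\{c_Z\mid Z\subseteq W''\},\qquad J=\{e_c\mid c\in C\}.
\]
Distinct bids of $C$ have distinct elements. This is clear for two bids of $B$, and for two bids $c_Z$. If $c=c_Z$ with $Z\subseteq W''$, then $z(e_c'')<1$, so no real bid of $B$ has the element~$e_c$.

By Lemmas~\ref{lem:record}(ii) and~\ref{lem:locate}(iii), both $z(e')$ and $z(e'')$ are within $\eta$ of $1$ for $e\in J$, and within $\eta$ of $0$ for $e\notin J$. Let $h$ be the characteristic vector of $(W\setminus J)'\cup(W\setminus J)''$. Since $\kappa+2n\kappa\le\eta$, we obtain
\begin{equation}\label{eq:approx}
\big|F(v)-\big(h(v)-(m-1)y(v)+\beta_L\pi_L(v)\big)\big|\le2\eta\qquad(v\in L).
\end{equation}

\section{Bounding the weights}\label{sec:prices}

\subsection{A price inequality}

The prices give an approximate weight splitting in the sense of Frank \cite{frank}. We use it to compare $J$ with the constant vector $1/m$.

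Let $s$ be a site that is not a loop of $\cS_T$. Define $\bar p(s)$ as the largest $\theta$ for which $s$ is spanned in $\cS_T$ by $\{s_c\mid c\in A,\ p_c\ge\theta\}$. For $e\in W$, define $\bar q(e)$ as the largest $\theta$ for which $e$ is spanned in $\N$ by $\{e_c\mid\trec(c)\le T-2,\ q_c\ge\theta\}$. In either case the value is $0$ if there is no such $\theta$.

On a slot $Z$ at time $T$ the function $\bar p$ has a constant value $\lambda_Z\ge0$. It is the price $p_c$ of the bid of $A$ whose site is in $Z$, or $0$ if there is no such bid.

\begin{lemma}\label{lem:stable}
\hfill
\begin{enumerate}[(i)]
\item If $s\in\{e,e',e''\}$ is not a loop of $\cS_T$, then $\bar p(s)+\bar q(e)\ge\val(e,s)-3G$.
\item If $c\in A$, then $p_c+q_c\le\val(e_c,s_c)+G$ and $q_c\ge\bar q(e_c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Since $\val(e,s)\le2H$, the quadruple
\[
c=(e,\ s,\ \bar p(s)+G,\ \bar q(e)+G)
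\]
is a bid, and $\sigma_c>0$. From $q_c>\bar q(e)$ we get $\trej(c)>T-2$, and hence $\twd(c)>T$. By Observation~\ref{ob:greedy}(ii), $s$ is spanned by the sites of the bids $d\in A$ with $p_d\ge p_c$. This contradicts $p_c>\bar p(s)$.

If $c\in A$ then $\twd(c)>T$, so $\sigma_c>-2$ and $\trej(c)>T-2$. The former gives the first inequality of (ii). The latter says that $e_c$ is not spanned by the $\succ_2$-better bids received by time $T-2$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:value}
$(r-|B|)H+\frac1m\,x[\Omega]-\hat x[J]\le12rG$.
\end{lemma}

\begin{proof}
We estimate $\Sigma=\sum_{c\in A}p_c+\sum_{c\in B}q_c$ in two ways. Let $\lambda=\sum_Z\lambda_Z$, the sum being over the slots at time~$T$.

For $\theta>0$, the set $\{e\in W\mid\bar p(e)\ge\theta\}$ is spanned in $\M$ by the sites of the bids $c\in A$ with $s_c\in W$ and $p_c\ge\theta$. Since $W$ is $m$-regular, its size is at most $m$ times the number of these bids. Similarly, by Observation~\ref{ob:greedy}(ii), the set $\{e\mid\bar q(e)\ge\theta\}$ is spanned in $\N$ by the elements of the bids $c\in B$ with $q_c\ge\theta$. Its size is at most $m$ times their number. Integrating over $\theta$ and using Lemma~\ref{lem:stable}(i), we get
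\begin{equation}\label{eq:lower}
\Sigma\ge\lambda+\frac1m\sum_{e\in W}\big(\bar p(e)+\bar q(e)\big)\ge\lambda+rH+\frac1m\,x[\Omega]-3rG.
\end{equation}

Next consider a pending bid $c=c_Z$. Write $e=e_c$, and let $v\in\{e',e''\}$ be the copy of $e$ in $Z$. By Lemma~\ref{lem:locate}(ii), $Z$ is a slot, so $\bar p(v)=\lambda_Z$. Since $c$ is real, the two parts of Lemma~\ref{lem:stable} give
\[
p_c\le H+\hat x(e)-\bar q(e)+G\le\lambda_Z+H+\hat x(e)-\val(e,v)+4G.
\]
The right-hand side is $\lambda_Z+4G$ if $Z\subseteq W'$, and $\lambda_Z+\hat x(e)+4G$ if $Z\subseteq W''$. Add these bounds to the bounds on $p_c+q_c$ given by Lemma~\ref{lem:stable}(ii) for $c\in B$. The term $\hat x(e_c)$ appears precisely for the bids $c\in C$, so
\begin{equation}\label{eq:upper}
\Sigma\le\lambda+|B|H+\hat x[J]+(|B|+4f)G.
\end{equation}
As $|B|\le r$ and $f\le2r$, the lemma follows from \eqref{eq:lower} and \eqref{eq:upper}.
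\end{proof}

\begin{corollary}\label{cor:interior}
We have $|B|=r$, and there are no extreme layers.
\end{corollary}

\begin{proof}
Since $m\ge2$, we have $|\frac1m x[\Omega]-\hat x[J]|\le3n\Lambda$. Also $12rG<n\Lambda$ and $H=4n\Lambda$. So Lemma~\ref{lem:value} forces $|B|=r$.

Multiply \eqref{eq:approx} by $|x(v)|$ and sum. As $x$ vanishes on the support of each $\pi_L$, and $4n\Lambda\eta<G$, this gives
\[
0\le x\cdot F\le x[\Omega]-\hat x[J]-(m-1)\,x\cdot y+G.
\]
Together with Lemma~\ref{lem:value}, it follows that
\begin{equation}\label{eq:gap}
(m-1)\Big(x\cdot y-\frac1m\,x[\Omega]\Big)\le(12r+1)G\le7nG.
\end{equation}
On the other hand, $y[\Omega]=|\Omega|/m$, so \eqref{eq:tight} yields
\[
x\cdot y-\frac1m\,x[\Omega]=\sum_L\int_{-\Lambda}^{\Lambda}\Big(\rk_\K(S_{L,\theta})-\frac{|S_{L,\theta}|}m\Big)\,d\theta.
\]
The integrands are non-negative. By \eqref{eq:strict} they are at least $1/m$ when $\emptyset\ne S_{L,\theta}\ne L$. Every block has a central layer, so a block with an extreme layer would contribute at least $\Lambda/m$. The left-hand side of \eqref{eq:gap} would then be at least $\Lambda/2=10nG$, a contradiction.
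\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}}

\begin{proof}
By Corollary~\ref{cor:interior}, the elements of the bids of $B$ form a base of $\N$, and the slots at time $T$ are the $f$ free layers. Moreover $|A|=r+f=\rk(\cS_T)$. So the sites of the bids of $A$ consist of a base of $\M$ and one element of each free layer. Let
\[
X=\{e_c\mid c\in A,\ s_c\in W'\},\qquad Y=\{e_{c_Z}\mid Z\subseteq W''\}.
\]
The set $J\setminus X$ is contained in the above base of $\M$, and $J\setminus Y$ is contained in the above base of $\N$. Thus
\begin{equation}\label{eq:independent}
J\setminus X\in\M\quad\text{ and }\quad J\setminus Y\in\N.
\end{equation}

We next count the elements of $J$ in each block. Let $L$ be a block of $\Omega$ with $f_L$ free layers. Say that a bid is \emph{on $L$} if its element has a copy in $L$.

If $L\subseteq W'$, then $A$ has $\rk(L)+f_L$ real bids on $L$. The set $C$ contains all of them except the $f_L$ bids $c_Z$ with $Z\subseteq L$.

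If $L\subseteq W''$, then $B$ has $\rk(L)$ bids on $L$. Exactly $f_L$ of them are not real, because $A$ has $f_L$ bids with sites in $L$ and none of these is pending. The set $C$ omits these and adds the $f_L$ bids $c_Z$ with $Z\subseteq L$.

In both cases $C$ has $\rk(L)$ bids on $L$. Hence $|J|=r$, and
\[
h[L]=(m-1)\rk(L)=(m-1)y[L].
\]

There are no extreme layers, so $F=0$. Summing \eqref{eq:approx} over $L$ now gives $|\beta_L|\le2n\eta$. Consequently, for every $S\subseteq L$,
\[
\big|h[S]-(m-1)y[S]\big|\le4n\eta<1.
\]
Since $h[S]$ is an integer and $y[S]\le\rk(S)$, we get $h[S]\le(m-1)\rk(S)$. By \eqref{eq:tight}, equality holds for the sets $S_{L,\theta}$. Theorem~\ref{thm:edmonds} shows that $W\setminus J$ is $(m-1)$-regular in $\M$ and in $\N$. Let $\M_1$ and $\N_1$ be obtained by splitting $\M$ and $\N$ along the restrictions of $x$ to $W'$ and $W''$, respectively. By Observation~\ref{ob:split}, $W\setminus J$ is $(m-1)$-regular in both of them.

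It remains to choose the marks. By Lemma~\ref{lem:fixed}(i), every old mark $u$ of $\M$ has $x^\M(u)=0$. By Lemma~\ref{lem:locate}(i), every $e\in X$ has $x^\M(e)=x(e')\ne0$. Two elements of $X$ in the same block of $\M$ have different values of $x^\M$, since their copies lie in different layers. Therefore $X$ is disjoint from $U(\M)$, and $U(\M)\cup X$ meets each block of $\M_1$ at most once. So we can mark $\M_1$ with $U(\M_1)\supseteq U(\M)\cup X$. The same argument applies to $\N_1$ and $Y$. In view of \eqref{eq:independent}, this proves the theorem.
\end{proof}

\section{Consequences and a remaining question}\label{sec:consequences}

\subsection{Polytopes}

Let $P(\C)$ be the convex hull of the characteristic vectors of the members of $\C$. By Example~\ref{ex:k4}, an integral point of $kP(\M\cap\N)$ need not be a sum of $k$ vertices of $P(\M\cap\N)$. One more vertex from each matroid polytope is always enough.

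\begin{corollary}
Every integral point $w$ of $kP(\M\cap\N)$ is a sum of $k$ vertices of $P(\M\cap\N)$, one vertex of $P(\M)$ and one vertex of $P(\N)$.
\end{corollary}

\begin{proof}
We may assume $w\ne0$. Replace each $v$ by $w(v)$ elements that are parallel in both matroids. By Theorem~\ref{thm:edmonds} the new matroids are $k$-colorable. Apply Theorem~\ref{thm:main}, and take the sets $J_i\setminus(U\cup U')$, $U$ and $U'\setminus U$.
\end{proof}

\subsection{Common bases and transversals}

In Theorem~\ref{thm:regular}, every $J_i$ that misses $U\cup U'$ is a common base. This gives a packing result.

\begin{corollary}
If $V$ is $k$-regular in two matroids of rank $r$, then they have at least $k-2r+2$ disjoint common bases.
\end{corollary}

If $\N$ is a partition matroid with $r$ parts, then $\ell'=r$ in Theorem~\ref{thm:regular}, and $U'$ is empty. We obtain the following, whose case $k=r$ includes the setting of Rota's conjecture.

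\begin{corollary}
Let $V$ be a disjoint union of $k$ bases of a matroid $\M$ of rank $r$, and divide $V$ arbitrarily into $r$ parts of size $k$. Then the parts have $k$ disjoint transversals, all of which become independent after the deletion of a single independent set of size at most $r-1$.
\end{corollary}

\subsection{The exceptional sets}

The exceptions in Theorem~\ref{thm:step} are needed for every~$m$. The following construction is in the spirit of Rizzi's indecomposable regular graphs~\cite{rizzi}.

\begin{example}
Take the direct sum of $m$ copies of Example~\ref{ex:k4}, with $k=m$. In the $i$th copy choose an edge $e_i$ that misses the center, and replace it by two elements $f_i,g_i$. In $\M$, let $f_i$ take the place of $e_i$, and let $\{g_1,\dots,g_m\}$ be a new summand of rank~$1$. In $\N$, let $g_i$ take the place of $e_i$, and let $\{f_1,\dots,f_m\}$ be a new summand of rank~$1$. The ground set is $m$-regular in both matroids.

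A common base contains some $f_i$. It contains exactly two of the old edges of the $i$th copy, and hence also $g_i$. So in this copy it corresponds to a star at an end of~$e_i$. It misses the triangle on the other three vertices, which has $2m-1$ elements and rank $2$ in $\M$. Thus no common base has a complement that is $(m-1)$-colorable in~$\M$.
\end{example}

Finally, Theorem~\ref{thm:main} bounds $\chi(\M\cap\N)$ whenever each exceptional set can be colored cheaply in the other matroid.

\begin{corollary}
Let $\M,\N$ be $k$-colorable. Suppose that every member of $\M$ is a union of $d$ members of $\N$, and every member of $\N$ is a union of $d'$ members of $\M$. Then $\chi(\M\cap\N)\le k+d+d'$.
\end{corollary}

For general pairs our proof gives no control of $U$ in $\N$, or of $U'$ in $\M$. A positive answer to the next question would prove Conjecture~\ref{conj:ab} up to an additive constant.

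\begin{question}
Is there an absolute constant $d$ such that the sets $U$ and $U'$ of Theorem~\ref{thm:main} can always be chosen as unions of $d$ common independent sets?
\end{question}

\end{document}
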